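# Tight Bounds for Proportional Allocation among Groups of Arbitrary Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of indivisible goods to $k$ groups containing $n$ agents in total, where every agent enjoys the whole bundle of her group and has her own additive valuation. An allocation is proportional up to $c$ goods (PROP$c$) if every agent reaches a $1/k$ fraction of her total value after adding at most $c$ goods. For group sizes $n_1\ge\dots\ge n_k$, the smallest $c$ that can always be guaranteed was known to lie between $\Omega(\max_j \frac jk\sqrt{n_j})$ and $O(\sqrt{n_1})$. These bounds can differ by a factor of order $k$. We show that the answer is $\Theta(\sqrt{n/k})$ for every choice of group sizes, so only the average size matters. The upper bound is attained by a fractionally Pareto optimal allocation and extends to unequal entitlements. Our proof adapts the Knaster–Kuratowski–Mazurkiewicz (KKM) framework for share-based fairness of Garg, Sharma, and Wu. We use the fixed point to give every agent a surplus that pays for a later rounding step. The same framework gives a fractionally Pareto optimal allocation that is PROP$\lceil (n-1)/k\rceil$.

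## 1 Introduction

Indivisible resources are often given to groups rather than to individuals. Equipment goes to laboratories, books to branch libraries, and an estate to families. All members of a group use what the group receives, but they may disagree about what is valuable. A fair allocation must therefore satisfy several valuations with one bundle.

The basic share-based criterion is *proportionality*: with $k$ groups, every agent should value her group's bundle at no less than $1/k$ of her value for all goods. Since this can be impossible, one asks for *proportionality up to $c$ goods* (PROP$c$). Let $c^{\mathrm{PROP}}(n_1,\dots,n_k)$ be the least $c$ for which a PROP$c$ allocation exists in every instance with group sizes $n_1\ge\dots\ge n_k$, and let $n=\sum_g n_g$. For singleton groups, $c=1$ suffices, even together with Pareto optimality [CFS17, BK19].

Manurangsi and Suksompong [MS22] connected the group problem to discrepancy theory. They proved $c^{\mathrm{PROP}}=O(\sqrt n)$, which is tight for constant $k$, and left the dependence on $k$ open. After progress by Caragiannis, Larsen, and Shyam [CLS25], Manurangsi and Meka [MM26] showed

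$$\Omega\Big(\max_{j\in[k]}\frac jk\sqrt{n_j}\Big)\le c^{\mathrm{PROP}}(n_1,\dots,n_k)\le O(\sqrt{n_1}).$$

These bounds agree for groups of comparable size, but not in general. For one large group and $k-1$ individuals, they place the answer between $\sqrt{n_1}/k$ and $\sqrt{n_1}$.

Less is known when efficiency is also required. Gölz and Yaghoubizade [GY26] obtain fractional Pareto optimality (fPO) together with PROP$n_1$, which is linear in the size of the largest group.

### 1.1 Our Contributions

We determine $c^{\mathrm{PROP}}$ up to an absolute constant, for all numbers and sizes of groups.

> **Result 1.** For all $k\ge2$ and all group sizes,
> $$\tfrac1{36}\sqrt{n/k}\;\le\; c^{\mathrm{PROP}}(n_1,\dots,n_k)\;\le\;360\sqrt{n/k}.$$
> The upper bound is attained by an fPO allocation. The lower bound holds for binary valuations and without any efficiency requirement.

Thus neither of the previous bounds is tight in general, and efficiency costs at most a constant factor. For entitlements whose maximum is $w\le 1/2$, the upper bound becomes $360\sqrt{nw}$.

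We build on the work of Garg, Sharma, and Wu [GSW26] on subsidies for individual agents. They maximize welfare weighted by a coefficient vector $\beta$ and scale each agent's deficit from her share by her coefficient. The scaled deficits have a nonpositive sum, and the KKM theorem supplies a vector $\beta$ that balances them.

In their setting, the ties in the optimal solution form a forest, which can be rounded with a loss of one item per agent. With groups, the ties need not form a forest, and rounding can cost an agent many goods. Our analysis has three components.

1. We let every agent leave the $r$ most expensive goods out of her share, which costs her about $r/k$ added goods. These goods are still allocated, with their prices capped at the $r$-th largest price $\theta$. The scaled deficits then sum to at most $-r\theta/2$.
2. We use the KKM theorem to spread this surplus over all agents. Each receives $\Omega(r\theta/n)$, whatever the size of her group.
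3. We round by vector balancing. The surplus absorbs an agent's loss on goods in which her stake is small, and $O(n/r)$ added goods repair her loss on the rest.

Balancing $r/k$ against $n/r$ gives the bound. The second component is what replaces the largest group size by the average.

The constant in Result 1 is large, so we also prove a bound that is useful for small groups.

> **Result 2.** There is always an fPO allocation that is PROP$\lceil (n-1)/k\rceil$.

As an existence guarantee, this replaces the largest group size in [GY26] by the average size. Both upper bounds are existential, and we do not give polynomial-time algorithms.

### 1.2 Additional Related Work

**Fairness for Groups.** Kyropoulou, Suksompong, and Voudouris [KSV20] studied envy-freeness up to one good for groups. Envy behaves differently from proportionality: Dupré la Tour [Dup26] showed that $\Omega(\sqrt n)$ goods may have to be removed even when all groups are couples.

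**The KKM Framework.** Igarashi and Meunier [IM26] introduced the use of the KKM theorem on agents' welfare coefficients for indivisible items. Later work applied it to chores [Mah26], mixed manna [BV25], and balanced allocations [CSV26]. Our price cap is inspired by the spending restrictions of Cole and Gkatzelis [CG15].

**Vector Balancing.** Our rounding uses the Komlós bound, recently proved by Guo, Fang, and Lu [GFL26]. Appendix A reproduces the short argument of Karingula and Lovett [KL26], for which we claim no credit, so that our proof can be checked without those preprints.

## 2 Preliminaries

An instance has a set $M$ of $m$ goods and a set $N$ of $n$ agents, partitioned into nonempty groups $N_1,\dots,N_k$ with $k\ge2$. Agent $i$ belongs to group $g(i)$ and has an additive valuation $v_i$ with $v_i(e)\ge0$ for all $e\in M$. Group $g$ has an entitlement $w_g>0$, where $\sum_g w_g=1$. We write $w=\max_g w_g$.

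A *fractional allocation* $x$ satisfies $x_g(e)\ge0$ and $\sum_g x_g(e)=1$ for every good $e$. It gives agent $i$ utility $\sum_e v_i(e)x_{g(i)}(e)$. An *allocation* is a partition $X=(X_1,\dots,X_k)$ of $M$. We say that $X$ is *supported on* $x$ if $e\in X_g$ implies $x_g(e)>0$.

**Definition 2.1 (WPROP$c$).** An allocation $X$ is weighted proportional up to $c$ goods if every agent $i$ has a set $B\subseteq M\setminus X_{g(i)}$ with $|B|\le c$ and
$$v_i(X_{g(i)}\cup B)\ge w_{g(i)}\,v_i(M).$$
When all entitlements equal $1/k$, we write PROP$c$.

**Definition 2.2 (fPO).** An allocation is fractionally Pareto optimal if no fractional allocation gives every agent at least as much utility and some agent strictly more.

An allocation that maximizes a combination of the agents' utilities with strictly positive coefficients is fPO.

**Observation 2.3.** *Let $S\subseteq M$ and $\omega\in(0,1]$, and let $t\in[0,1]^M$ satisfy $\sum_e t(e)\le r$. Every agent $i$ has a set $B\subseteq M\setminus S$ with $|B|\le\lceil\omega r\rceil$ and $v_i(B)\ge\omega\sum_{e\notin S}t(e)v_i(e)$.*

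*Proof.* The numbers $\omega t(e)$ lie in $[0,1]$ and sum to at most $\omega r$. Take her $\lceil\omega r\rceil$ most valuable goods outside $S$, or all of them if there are fewer. ∎

For a finite nonempty set $A$, let $\Delta_A=\{\beta\in\mathbb R^A_{\ge0}:\sum_i\beta_i=1\}$. We use the following two theorems.

**Theorem 2.4 ([KKM29]).** *Let $(C_i)_{i\in A}$ be closed subsets of $\Delta_A$. If every $\beta\in\Delta_A$ lies in some $C_i$ with $\beta_i>0$, then $\bigcap_i C_i\ne\varnothing$.*

**Theorem 2.5 (Komlós bound [GFL26, KL26]).** *If $u_1,\dots,u_s\in\mathbb R^d$ have Euclidean norm at most $1$, then there are signs $\sigma_j\in\{-1,1\}$ with $\|\sum_j\sigma_ju_j\|_\infty\le18\sqrt3$.*

Appendix A proves Theorem 2.5 with this constant.

## 3 A Fixed-Point Lemma and a Rounding Lemma

In [GSW26], different agents may be favored by different optimal solutions at the KKM point. We need a single fractional solution that works for all agents, and we obtain it by a standard regularization.

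**Lemma 3.1.** *Let $Z$ be a polytope, and let $\ell_\beta$ be a linear function on $Z$ whose coefficients are continuous in $\beta\in\Delta_A$. Let $Z(\beta)$ be its set of maximizers. Let $f_i:\Delta_A\times Z\to\mathbb R$ be continuous for each $i\in A$. Suppose that for every $\beta$ and every $z\in Z(\beta)$, some $i$ has $\beta_i>0$ and $f_i(\beta,z)<0$. Then there are $\beta$ and $z\in Z(\beta)$ with $f_i(\beta,z)\le0$ for all $i\in A$.*

*Proof.* For $\varepsilon>0$, let $z^\varepsilon(\beta)$ maximize $\ell_\beta(z)-\varepsilon\|z\|_2^2$ over $Z$. This maximizer is unique, and hence continuous in $\beta$. Since $Z$ is bounded, every limit $(\beta,z)$ of pairs $(\beta^s,z^{\varepsilon_s}(\beta^s))$ with $\varepsilon_s\to0$ satisfies $z\in Z(\beta)$.

Define the closed sets
$$C_i^\varepsilon=\{\beta\in\Delta_A: f_i(\beta,z^\varepsilon(\beta))\le0\}.$$
We claim that they satisfy the covering condition of Theorem 2.4 for all small $\varepsilon$. Otherwise, take $\varepsilon_s\to0$ and points $\beta^s$ at which it fails. Pass to a subsequence along which $(\beta^s,z^{\varepsilon_s}(\beta^s))$ converges. At the limit, some $i$ has $\beta_i>0$ and $f_i<0$. Both inequalities are strict, so they also hold for large $s$, a contradiction.

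Hence, for all small $\varepsilon$, there is $\beta^\varepsilon\in\bigcap_iC_i^\varepsilon$. Any limit point of $(\beta^\varepsilon,z^\varepsilon(\beta^\varepsilon))$ as $\varepsilon\to0$ has the required properties. ∎

Next, we apply the bit-by-bit rounding of Lovász, Spencer, and Vesztergombi [LSV86] to allocations. Throughout the paper, $D=45$.

**Lemma 3.2.** *Let $u_{g,e}\in\mathbb R^d$ satisfy $\|u_{g,e}-u_{g',e}\|_2\le\sqrt2$ for all groups $g,g'$ and goods $e$. For every fractional allocation $y$, there is an allocation $X$ supported on $y$ with*
$$\Big\|\sum_g\sum_{e\in X_g}u_{g,e}-\sum_{g,e}y_g(e)\,u_{g,e}\Big\|_\infty\le D.$$

*Proof.* Suppose first that all entries of $y$ are multiples of $2^{-L}$ for some $L\ge1$. For each good $e$, the integers $2^Ly_g(e)$ sum to $2^L$, so an even number of them are odd. Pair up the corresponding groups, and associate the vector $u_{g,e}-u_{g',e}$ with each pair $(g,g')$.

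Apply Theorem 2.5 to all these vectors, divided by $\sqrt2$. For a pair with sign $\sigma$, add $\sigma2^{-L}$ to $y_g(e)$ and subtract it from $y_{g'}(e)$. The result is a fractional allocation whose entries are multiples of $2^{-L+1}$, and zero entries remain zero. The sum $\sum_{g,e}y_g(e)u_{g,e}$ changes by at most $2^{-L}\cdot18\sqrt6$ in each coordinate.

Repeating this step yields an allocation with total error less than $18\sqrt6<45$. For general $y$, first approximate it sufficiently closely by a dyadic fractional allocation that keeps its zero entries. ∎

## 4 Allocations with Tight Proportionality Guarantee

In this section, we assume $w\le1/2$, which always holds for equal entitlements. Let $\nu=\sqrt{nw}$. Since $n\ge k$ and $w\ge1/k$, we have $\nu\ge1$. Fix the integers $h\ge0$ and $r$ by

$$\nu/2<2^h\le\nu,\qquad r=\lceil 3Dn/2^h\rceil.\tag{1}$$

Call an agent *demanding* if she values more than $r$ goods positively, and let $A$ be the set of demanding agents.

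Any other agent reaches her share in every allocation after adding at most $\lceil wr\rceil$ goods. To see this, apply Observation 2.3 with $S$ her group's bundle, $\omega=w$, and $t$ the indicator of the goods she values positively. If $A$ is empty, we simply take an allocation of maximum total utility. We therefore assume $A\ne\varnothing$, which implies $m>r$.

### 4.1 The Parameterized Program

For a coefficient vector $\beta\in\Delta_A$, define the *bid* of group $g$ and the *price* of good $e$ by
$$P_g(e)=\sum_{i\in N_g\cap A}\beta_iv_i(e),\qquad p(e)=\max_gP_g(e).$$
Let $\theta$ be the $r$-th largest price, counted with multiplicity. These quantities are continuous in $\beta$. Moreover, $\theta>0$, because some demanding agent has a positive coefficient.

Consider the following program, in which $t$ selects the goods to be left out of the shares.

$$\begin{aligned}\mathsf{LP}(\beta):\qquad\max\quad&\sum_{g,e}P_g(e)\,x_g(e)+\sum_ep(e)\,t(e)\\ \text{s.t.}\quad&x\text{ is a fractional allocation},\\&t\in[0,1]^M,\quad\textstyle\sum_et(e)=r.\end{aligned}$$

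The variables $x$ and $t$ are optimized independently, which gives the following.

**Observation 4.1.** *In an optimal solution, $x_g(e)>0$ implies $P_g(e)=p(e)$. Furthermore, $t(e)=1$ if $p(e)>\theta$, and $t(e)=0$ if $p(e)<\theta$.*

For every feasible $(x,t)$, define the *discount* of good $e$ by
$$\kappa(e)=(1-w\,t(e))\cdot\frac{\theta}{\max\{p(e),\theta\}}.$$
The second factor caps the price at $\theta$. The first reserves part of the good's value for Lemma 4.6. We have

$$0<\kappa(e)\le1-w\,t(e),\qquad\kappa(e)\,p(e)\le\theta.\tag{2}$$

The *reduced share* and the *scaled deficit* of a demanding agent $i$ are
$$s_i=w_{g(i)}\sum_e(1-t(e))\,v_i(e),\qquad\delta_i=\beta_i\Big(s_i-\sum_e\kappa(e)\,v_i(e)\,x_{g(i)}(e)\Big).$$

### 4.2 Fixing the Coefficient Vector

The next lemma is our counterpart of the nonpositive sum of deficits in [GSW26]. Here the sum is negative by a definite margin.

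**Lemma 4.2.** *For every $\beta\in\Delta_A$ and every optimal solution of $\mathsf{LP}(\beta)$, we have $\sum_{i\in A}\delta_i\le-r\theta/2$.*

*Proof.* Since $\sum_gw_gP_g(e)\le p(e)$, we have
$$\sum_{i\in A}\beta_is_i\le\sum_e(1-t(e))\,p(e).$$
By Observation 4.1,
$$\sum_{i\in A}\beta_i\sum_e\kappa(e)\,v_i(e)\,x_{g(i)}(e)=\sum_e\kappa(e)\,p(e).$$

We claim that every good satisfies
$$\kappa(e)p(e)-(1-t(e))p(e)=(1-w)\,t(e)\,\theta.$$

- If $p(e)<\theta$, then $t(e)=0$ and $\kappa(e)=1$, so both sides vanish.
- If $p(e)=\theta$, the left side is $(1-wt(e))\theta-(1-t(e))\theta$, which equals the right side.
- If $p(e)>\theta$, then $t(e)=1$, and both sides equal $(1-w)\theta$.

Summing over the goods gives $\sum_i\delta_i\le-(1-w)r\theta\le-r\theta/2$. ∎

**Lemma 4.3.** *There are $\beta\in\Delta_A$ and an optimal solution $(x,t)$ of $\mathsf{LP}(\beta)$ such that every $i\in A$ has $\beta_i>0$ and $\delta_i\le-r\theta/(3n)$.*

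*Proof.* Let $f_i=\delta_i+r\theta/(3n)$, which is continuous in $(\beta,x,t)$. At any optimal solution, Lemma 4.2 gives
$$\sum_{i\in A}f_i\le-r\theta/2+r\theta/3<0.$$
So some $i$ has $f_i<0$. This agent has $\beta_i>0$, since $\beta_i=0$ implies $f_i>0$.

Lemma 3.1 now gives $\beta$ and an optimal solution with $f_i\le0$ for all $i\in A$. As just noted, this forces $\beta_i>0$. ∎

We fix these $\beta$, $x$, and $t$, and with them $\theta$, $\kappa$, and the reduced shares. Define the *stake* of agent $i\in A$ in good $e$ by
$$\pi_i(e)=\beta_i\,\kappa(e)\,v_i(e)/\theta,$$
and extend it additively to sets. By (2), for every group $g$ and good $e$,

$$\sum_{i\in N_g\cap A}\pi_i(e)=\kappa(e)P_g(e)/\theta\le1.\tag{3}$$

### 4.3 Identifying the Allocation

The vector $\beta$ ignores agents who are not demanding, so we first restore efficiency for all agents.

**Lemma 4.4.** *There is a fractional allocation $y$ such that every allocation supported on $y$ is fPO, and every $i\in A$ satisfies*
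$$\sum_e\pi_i(e)\,y_{g(i)}(e)\ge\frac{\beta_is_i}{\theta}+D\,2^{-h}.\tag{4}$$

*Proof.* For every $i\in N$, let $U_i(y)=\sum_e\kappa(e)v_i(e)y_{g(i)}(e)$. Choose a fractional allocation $y$ maximizing $\sum_{i\in N}U_i(y)$ subject to $U_i(y)\ge U_i(x)$ for all $i\in N$. Inequality (4) follows from Lemma 4.3, since $r/(3n)\ge D2^{-h}$ by (1).

By linear programming duality, there are multipliers $\lambda_i\ge0$ such that $y$ maximizes $\sum_i(1+\lambda_i)U_i$ over all fractional allocations. Thus $y_g(e)>0$ only if $g$ maximizes
$$\kappa(e)\sum_{i\in N_g}(1+\lambda_i)\,v_i(e).$$
The factor $\kappa(e)$ is positive and does not depend on $g$. Hence every allocation supported on $y$ maximizes the original utilities weighted by the positive coefficients $1+\lambda_i$, and is fPO. ∎

For each $i\in A$, partition the goods into classes according to her stake:
$$M_{i,j}=\{e:4^{-j-1}<\pi_i(e)\le4^{-j}\}\quad(0\le j<h),\qquad M_{i,h}=\{e:\pi_i(e)\le4^{-h}\}.$$
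These classes cover $M$ by (3).

**Lemma 4.5.** *There is an allocation $X$ supported on $y$ such that, for all $i\in A$ and $0\le j\le h$,*
$$\pi_i(X_{g(i)}\cap M_{i,j})\ge\sum_{e\in M_{i,j}}\pi_i(e)\,y_{g(i)}(e)-D\,2^{-j}.$$

*Proof.* Define vectors $u_{g,e}$ with one coordinate for each pair $(i,j)$. This coordinate equals $2^j\pi_i(e)$ if $i\in N_g\cap A$ and $e\in M_{i,j}$, and is zero otherwise.

Each good lies in exactly one class of each agent, and $e\in M_{i,j}$ implies $4^j\pi_i(e)^2\le\pi_i(e)$. Therefore (3) gives $\|u_{g,e}\|_2^2\le1$. Vectors of different groups have disjoint supports, so $\|u_{g,e}-u_{g',e}\|_2\le\sqrt2$.

Apply Lemma 3.2, and divide the inequality for coordinate $(i,j)$ by $2^j$. ∎

### 4.4 The Number of Added Goods

Fix the allocation $X$ of Lemma 4.5.

**Lemma 4.6.** *Every demanding agent reaches her share after adding at most $4D(2^h-1)+\lceil wr\rceil$ goods to her group's bundle.*

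*Proof.* Fix $i\in A$ and let $g=g(i)$. For each $j<h$, add $4D\,2^j$ goods of $M_{i,j}\setminus X_g$, or all of them if there are fewer.

In the first case, the added stake exceeds $4D\,2^j\cdot4^{-j-1}=D\,2^{-j}$, which covers the loss in Lemma 4.5. In the second case, she now holds the entire class. In both cases, her stake in the class is at least her fractional stake in it under $y$.

Let $Y\supseteq X_g$ be the resulting bundle. We have added at most $4D(2^h-1)$ goods. The only remaining loss is at most $D2^{-h}$, in class $h$, and the surplus in (4) covers it. Hence $\pi_i(Y)\ge\beta_is_i/\theta$. Since $\beta_i>0$, this means
$$\sum_{e\in Y}\kappa(e)\,v_i(e)\ge s_i.$$
By (2), we have $\kappa(e)+wt(e)\le1$, and so
$$v_i(Y)\ge s_i+w\sum_{e\in Y}t(e)\,v_i(e).$$

Observation 2.3 gives a set $B\subseteq M\setminus Y$ of at most $\lceil wr\rceil$ goods with $v_i(B)\ge w\sum_{e\notin Y}t(e)v_i(e)$. As $w\ge w_g$, we conclude that
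$$v_i(Y\cup B)\ge s_i+w_g\sum_{e\in M}t(e)\,v_i(e)=w_g\,v_i(M).\qquad∎$$

We can now state the main upper bound.

**Theorem 4.7.** *Every instance with $w\le1/2$ has an fPO allocation that is WPROP$c$ for some $c\le360\sqrt{nw}$. In particular, with equal entitlements, there is an fPO allocation that is PROP$c$ for some $c\le360\sqrt{n/k}$.*

*Proof.* The allocation $X$ is fPO by Lemma 4.4. By Lemma 4.6 and the discussion after (1), every agent needs at most $c=4D(2^h-1)+\lceil wr\rceil$ goods.

Write $2^h=\rho\nu$, where $\rho\in(1/2,1]$. By (1),
$$\lceil wr\rceil\le3Dnw/2^h+2=3D\nu/\rho+2.$$
Hence $c\le(4\rho+3/\rho)D\nu$. The function $4\rho+3/\rho$ is convex, and its values at $1/2$ and $1$ are $8$ and $7$. Thus $c\le8D\nu=360\nu$. ∎

## 5 The Matching Lower Bound

We now assume equal entitlements. As in [MM26], we use a Hadamard matrix with repeated columns to force a group to take more than $m/k$ goods. The new ingredient is to divide each group into many *blocks* that value disjoint sets of goods. The block size is set by the average group size, and the excess demands of the blocks add up.

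**Theorem 5.1.** *For all $k\ge2$ and all group sizes, there is an instance with binary valuations in which every PROP$c$ allocation has $c\ge\frac1{36}\sqrt{n/k}$.*

*Proof.* If $n<8k$, take one good that everyone values at $1$. Some group receives nothing, so $c\ge1$, which is enough.

Assume $n\ge8k$. Choose a power of two $q$ with $n/(8k)<q\le n/(4k)$, so that $q\ge2$. Let $H\in\{-1,1\}^{q\times q}$ satisfy $H^{\mathsf T}H=qI$. Group $g$ has $b_g=\lfloor n_g/(2q)\rfloor$ blocks of $2q$ agents each. Note that

$$\sum_gb_g\ge\frac n{2q}-k\ge k.\tag{5}$$

*The instance.* Let $s=\lfloor k/2\rfloor$, so that $s/k\in[1/3,1/2]$, and take $m=ns$ goods. Agents who belong to no block value every good at $1$.

For each group with $b_g\ge1$, partition $M$ into $b_gq$ *types*. All but one of these types have exactly $s$ goods, and the last contains the remaining goods. Assign $q$ types to each block of the group, using each type once.

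Consider a block with types $T_1,\dots,T_q$. It has one agent for each row $a\in[q]$ and each sign $\sigma\in\{-1,1\}$. This agent has value $1$ for the goods in the types $T_j$ with $H_{aj}=\sigma$, and value $0$ for all other goods.

*The demand of one block.* Let $X$ be a PROP$c$ allocation. For a block of group $g$, put
$$d_j=|X_g\cap T_j|-|T_j|/k,\qquad E=\sum_jd_j.$$
At least $q-1$ of its types have size $s$, and each of these has $|d_j|\ge1/3$. Thus
$$\|Hd\|_2^2=q\|d\|_2^2\ge q(q-1)/9.$$
So some row $a$ has $|(Hd)_a|\ge R$, where $R=\sqrt{q-1}/3$.

The utility of agent $(a,\sigma)$ minus her share equals $(E+\sigma(Hd)_a)/2$. Since values are binary, this is at least $-c$. Choosing $\sigma$ opposite to the sign of $(Hd)_a$ gives $E\ge R-2c$.

*Adding the demands.* If $b_g\ge1$, the types of group $g$ partition $M$, so $|X_g|-m/k\ge b_g(R-2c)$. If $b_g=0$, its members value all goods, so $|X_g|-m/k\ge-c$. Summing over the groups gives
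$$0\ge(R-2c)\sum_gb_g-ck.$$
If $c<R/3$, then $R-2c>c$, and the right side is positive by (5), a contradiction. Therefore
$$c\ge\frac{\sqrt{q-1}}9\ge\frac{\sqrt{q/2}}9>\frac1{36}\sqrt{\frac nk}.\qquad∎$$

Theorems 4.7 and 5.1 prove Result 1.

## 6 An Explicit Bound for Small Groups

For Result 2, we leave the *tied* goods out of the shares, rather than the expensive ones. No vector balancing is needed, and the entitlements may be arbitrary. We limit the number of ties by a generic perturbation, as in [IM26].

**Theorem 6.1.** *Every instance has an fPO allocation in which each agent of group $g$ reaches her share after adding at most $\lceil w_g(n-1)\rceil$ goods.*

*Proof.* Fix $\eta\in(0,1)$. For $\beta\in\Delta_N$, put
$$P_g(e)=\sum_{i\in N_g}(\beta_i+\eta)\,v_i(e).$$
Draw numbers $\xi_{g,e}\in(0,\eta^2)$ independently and uniformly. We maximize $\sum_{g,e}(P_g(e)+\xi_{g,e})x_g(e)$ over fractional allocations.

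*Few ties.* Call a good $e$ tied if two groups maximize $P_g(e)+\xi_{g,e}$. Suppose that distinct goods $e_1,\dots,e_n$ are tied at some $\beta$, with $e_j$ tied between groups $g_j$ and $g'_j$. Then the vector $(\xi_{g_j,e_j}-\xi_{g'_j,e_j})_{j\in[n]}\in\mathbb R^n$ lies in a fixed affine image of $\Delta_N$, which has dimension at most $n-1$.

This event has probability zero, and there are finitely many choices of goods and groups. So we may fix $\xi$ such that every $\beta$ has at most $n-1$ tied goods.

*The fixed point.* For a fractional allocation $x$, define
$$\lambda_g(e)=\max\{2x_g(e)-1,\,0\},\qquad\lambda(e)=\sum_g\lambda_g(e).$$
At most one term of the sum is positive, so $\lambda(e)\in[0,1]$. Define the continuous deficit
$$d_i(x)=\sum_e\big(w_{g(i)}\lambda(e)-\lambda_{g(i)}(e)\big)\,v_i(e).$$

If $x$ is optimal and $\lambda_g(e)>0$, then $P_g(e)\ge P_{g'}(e)-\eta^2$ for all $g'$. Hence $\sum_i(\beta_i+\eta)d_i(x)\le m\eta^2$. Since $|d_i(x)|\le v_i(M)$, it follows that
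$$\sum_i\beta_id_i(x)<C\eta,\qquad\text{where } C=m+1+\sum_iv_i(M).$$
So some $i$ has $\beta_i>0$ and $d_i(x)<C\eta$. Lemma 3.1, applied with $f_i=d_i-C\eta$, gives $\beta$ and an optimal $x$ with $d_i(x)\le C\eta$ for all $i$.

*The allocation.* Give each good $e$ to a group with the largest $x_g(e)$, and call the allocation $X$. Then $\lambda_g(e)>0$ implies $e\in X_g$. For $i\in N_g$, we obtain
$$v_i(X_g)\ge w_g\sum_e\lambda(e)v_i(e)-C\eta+\sum_{e\in X_g}(1-\lambda(e))\,v_i(e).$$

Goods that are not tied have $\lambda(e)=1$, so $\sum_e(1-\lambda(e))\le n-1$. Apply Observation 2.3 with $S=X_g$, $\omega=w_g$, and $t=1-\lambda$. After adding at most $\lceil w_g(n-1)\rceil$ goods, agent $i$ has value at least $w_gv_i(M)-C\eta$.

*The limit.* There are finitely many allocations, so the same $X$ arises along a sequence $\eta\to0$. This $X$ satisfies the fairness guarantee exactly.

For each $\eta$ in the sequence, $X$ is within $m\eta^2$ of the maximum fractional welfare weighted by the coefficients $\beta_i+\eta$. Suppose that a fractional allocation dominates $X$, with a gain of $\zeta>0$ for some agent. It would increase this welfare by at least $\eta\zeta$, which exceeds $m\eta^2$ for small $\eta$. Hence $X$ is fPO. ∎

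Taking $w_g=1/k$ proves Result 2.

## 7 Conclusion

We have shown that the best proportionality guarantee for $k$ groups with $n$ agents is $\Theta(\sqrt{n/k})$ goods, however the agents are distributed, and that it is compatible with fractional Pareto optimality.

Several questions remain. Our proofs do not show how to find these allocations in polynomial time. For unequal entitlements, we have not determined the optimal bound as a function of the whole entitlement vector. Exact values for small groups are also beyond our methods; for example, Theorem 6.1 gives only PROP2 for couples, so it does not answer the PROP1 question raised in [GY26].

## Appendix A: Missing Proof from Section 2

The argument below is that of Karingula and Lovett [KL26], written for densities.

We consider probability densities $F$ with bounded support on spaces $\mathbb R^d\times\{0,1\}^j$, with respect to Lebesgue measure times counting measure. A vector $u\in\mathbb R^d$ acts by translating the first $d$ coordinates. Let $\mu(F)$ be the mean of $F$, and put
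$$\mathrm{TV}(F,u)=\tfrac12\|F-F(\cdot-u)\|_1.$$

**Lemma A.1.** *If $\mathrm{TV}(F,6u_i)\le1/3$ for $i=1,\dots,s$, then there are signs $\sigma_i$ with $\mu(F)+\sum_i\sigma_iu_i\in\operatorname{conv}\{F>0\}$.*

*Proof.* We use induction on $s$, for all $j$ simultaneously. For $s=0$, the statement holds because, in finite dimension, the mean lies in the convex hull of any set of full probability.

For $s\ge1$, let $u=u_s$. Define a density $G$ with one more binary coordinate by
$$G(z,0)=\tfrac12\max\{F(z+3u),F(z-3u)\},\qquad G(z,1)=\tfrac12\min\{F(z+3u),F(z-3u)\}.$$
Its mean is $(\mu(F),b)$, where $b=\frac12(1-\mathrm{TV}(F,6u))\ge1/3$. Sorting two pairs of numbers does not increase their $\ell_1$ distance. Therefore $\mathrm{TV}(G,6u_i)\le\mathrm{TV}(F,6u_i)\le1/3$ for $i<s$.

By induction, there are signs $\sigma_1,\dots,\sigma_{s-1}$ and a finite convex combination
$$\Big(\mu(F)+\sum_{i<s}\sigma_iu_i,\;b\Big)=\sum_a\lambda_a(z_a,\iota_a),\qquad G(z_a,\iota_a)>0.$$
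The last coordinate shows that the points with $\iota_a=1$ have total weight $b$.

For each $a$ with $\iota_a=0$, choose $\tau_a\in\{-1,1\}$ with $F(z_a+3\tau_au)>0$. Let $\alpha=\sum_{a:\iota_a=0}\lambda_a\tau_a$. Then $|\alpha|\le1-b\le2/3$, so some sign $\sigma_s$ satisfies $|\sigma_s/3-\alpha|\le1/3\le b$.

For each $a$ with $\iota_a=1$, put $\tau_a=(\sigma_s/3-\alpha)/b\in[-1,1]$. Both points $z_a\pm3u$ lie in $\{F>0\}$, so $z_a+3\tau_au$ lies in its convex hull.

Since $\sum_a\lambda_a\tau_a=\sigma_s/3$, we obtain
$$\mu(F)+\sum_{i\le s}\sigma_iu_i=\sum_a\lambda_a(z_a+3\tau_au)\in\operatorname{conv}\{F>0\}.\qquad∎$$

**Proof of Theorem 2.5.** Let $L=18\sqrt3$ and
$$\phi(a)=\sqrt{\tfrac3{2L}}\,\max\{1-|a|/L,\,0\}.$$
Then $\int\phi^2=1$, $\int(\phi')^2=3/L^2$, and $\int\phi\phi'=0$.

Put $f(z)=\prod_{a=1}^d\phi(z_a)$ and $F=f^2$. The density $F$ has mean zero, and $\{F>0\}=(-L,L)^d$. The function $f$ is Lipschitz and has compact support. Using the Cauchy–Schwarz inequality for the first step, every $u\in\mathbb R^d$ satisfies
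$$\mathrm{TV}(F,u)\le\|f-f(\cdot-u)\|_2\le\|u\cdot\nabla f\|_2=\frac{\sqrt3}{L}\,\|u\|_2.$$
Thus $\mathrm{TV}(F,6u_i)\le1/3$ for every $i$. Lemma A.1 gives signs with $\sum_i\sigma_iu_i\in(-L,L)^d$. ∎
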